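\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rs}{\rightsquigarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
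\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Global controllability of harmonic map heat flow]{Small-Time Global Controllability of Harmonic Map Heat Flow with an External Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the harmonic map heat flow from a smooth three-dimensional domain to the sphere, controlled by a magnetic field which is the sum of a function of time and a field supported in a small open set. Liu proved that, on a convex domain, data with values in an open hemisphere can be steered to any constant in any time. We remove the hemisphere condition and the convexity. A Lipschitz initial state can be steered in any given time, and without forming singularities, to a given trajectory if and only if the two are homotopic. In particular, on a convex domain every state can be steered to every constant. The main step is to show that strong uniform fields produce forces which depend arbitrarily on the value of the map and on the Gram matrix of its gradient. For generic maps these forces can single out any small region of the domain.
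\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\R^3$ be a bounded connected open set with $C^\infty$ boundary and outer unit normal $\nu$. This paper concerns the problem
\begin{equation}\label{flow}
\left\{
\begin{array}{rll}
\p_t\dd-\Delta\dd&=|\nabla\dd|^2\dd+X_\HH(\dd)&\text{in }Q=\Om\times(0,T),\\
\p_\nu\dd&=0&\text{on }\p\Om\times(0,T),
\end{array}\right.
\end{equation}
where $\dd$ takes values in $\Sp$ and $X_\HH(\dd)=(\HH\cdot\dd)\HH-(\HH\cdot\dd)^2\dd$. It is the gradient flow of $\frac12\int_\Om(|\nabla\dd|^2-(\HH\cdot\dd)^2)$, the one-constant energy of a nematic liquid crystal in a magnetic field $\HH$. The field is the control. We fix a nonempty open set $\omega\subset\Om$ and call $\HH$ \emph{admissible} if
\begin{equation}\label{adm}
\HH(x,t)=\mathbf g(t)+\chi_\omega\HH_0(x,t),\qquad \mathbf g\in L^\infty(0,T),\quad \HH_0\in L^\infty(Q).
\end{equation}
A \emph{solution} is a continuous map $\dd:\overline Q\to\Sp$ with $\nabla\dd\in L^\infty(Q)$ which satisfies \eqref{flow} weakly. Such a solution has no singularities and is determined by $\dd(0)$ and $\HH$. It is called \emph{free} if $\HH=0$.

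This control problem was introduced by Liu \cite{Liu}. For convex $\Om$ he proved that a $C^{2+\alpha}$ initial state with values in an open hemisphere can be steered to any constant in any time. The hemisphere plays two roles in his proof. It excludes blow-up, which does occur for the harmonic map heat flow in three dimensions \cite{CG,CD}. It also allows a strong uniform field to push the whole map towards one pole. For general data this fails, since $X_\HH$ is odd and the two poles attract equally.

Later global results deal with one space variable. On the circle, and with a localized control only, Coron and Xiang \cite{CX} proved global controllability to geodesics, and small-time controllability between homotopic harmonic maps. Low-mode forcing on an interval is studied in \cite{MFH}. Xiang \cite{Xi} showed that a boundary control can prevent or create blow-up for certain corotational maps of the disk. For wave maps on the circle, Coron, Krieger and Xiang \cite{CKX} proved that controllability is equivalent to homotopy. We know of no global result for \eqref{flow}--\eqref{adm} beyond that of \cite{Liu}.

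We prove that homotopy is the only obstruction, however short the time.

\begin{theorem}\label{main}
Let $T>0$, let $\dd_0:\Ob\to\Sp$ be Lipschitz, and let $\bar\dd$ be a free solution on $[0,T]$. The following are equivalent.
\begin{enumerate}
\item[(i)] For some admissible field, \eqref{flow} has a solution with $\dd(0)=\dd_0$ and $\dd(T)=\bar\dd(T)$.
\item[(ii)] The maps $\dd_0$ and $\bar\dd(0)$ are homotopic.
\end{enumerate}
In particular, if $\Om$ is convex, every Lipschitz $\dd_0$ can be steered to every constant $\pp\in\Sp$ in every time $T>0$.
\end{theorem}

Theorem \ref{main} is deduced from the following result on arbitrary targets.

\begin{theorem}\label{approx}
Let $\dd_0,\dd_1:\Ob\to\Sp$ be homotopic Lipschitz maps and let $\eps>0$. There are a time $T\le\eps$ and an admissible field for which the solution starting at $\dd_0$ exists on $[0,T]$ and $\|\dd(T)-\dd_1\|_\infty\le\eps$.
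\end{theorem}

Nothing is assumed about the lifespan of the free solution starting at $\dd_0$. We do ask for a smooth boundary, whereas \cite{Liu} is stated for a $C^2$ convex one, and we obtain no bound on the cost of the control.

\begin{remark}
Short strong uniform fields act on $\dd$ by projective transformations of $\Sp$. If we squeeze the sphere towards an equator, let the map diffuse, and undo the squeezing, the map becomes constant on tubes of a prescribed radius around the preimages of the poles. Three such operations with nested tubes shift the mean value of $\dd$ by an amount which depends on $\nabla\dd\,\nabla\dd^T$. Repeating them, we imitate any force $F(\dd,\nabla\dd\,\nabla\dd^T)$ supported where $\nabla\dd$ has rank two. For a generic map these forces allow us to act near one point at a time, and so to compose $\dd$ with diffeomorphisms of $\Om$. Any small ball can then be carried into $\omega$, modified there, and carried back.

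Conjugating the drift by strong short controls is a classical idea of geometric control; see \cite{AS}, and \cite{DPU} for the heat equation. Diffeomorphisms of the domain are generated by bilinear controls for Schr\"odinger equations in \cite{BP}. Here the conjugated drift is not polynomial in the control, and we use the Gaussian tail of the heat kernel instead of a saturation argument.
\end{remark}

Section \ref{s2} contains comparison estimates and local controllability. Section \ref{s3} describes the flattening of a map near a fiber, and Section \ref{s4} derives from it the forces depending on the gradient. Local deformations are constructed in Section \ref{s5}, and the required genericity is proved in Section \ref{s6}. The last section proves the two theorems.

We write $\Pi\uu=\uu/|\uu|$, $S_t$ for the free flow, and $e^{t\Delta}$ and $K(t,x,y)$ for the Neumann heat semigroup and its kernel. The set of maps $\dd\in C^\infty(\Ob;\Sp)$ with $\p_\nu\dd=0$ is denoted by $\cN$. The values of the positive constants $c$ and $C$ may change from line to line.

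\section{Comparison estimates and local controllability}\label{s2}

For $0<t\le1$ and $0\le\alpha<1$ we have the standard estimates
\begin{equation}\label{semi}
\begin{gathered}
\|e^{t\Delta}f\|_{W^{1,\infty}}+t^{-1/2}\|e^{t\Delta}f-f\|_\infty\le C\|f\|_{W^{1,\infty}},\\
\|e^{t\Delta}f\|_{C^{1+\alpha}}\le Ct^{-(1+\alpha)/2}\|f\|_\infty ,
\end{gathered}
\end{equation}
and, for every $\kappa>0$ (see \cite[Theorem 3.2.9]{Da}),
\begin{equation}\label{gauss}
K(t,x,y)\le C_\kappa t^{-3/2}\exp\Big(-\frac{|x-y|^2}{(4+\kappa)t}\Big).
\end{equation}
By \eqref{semi} and Duhamel's formula, \eqref{flow} has a unique local solution for Lipschitz data. Its time of existence and its gradient are controlled by $\|\nabla\dd(0)\|_\infty$ and $\|\HH\|_\infty$. Thus it continues as long as its gradient stays bounded. Free solutions are smooth on $\Ob$ for $t>0$.

\begin{lemma}\label{grad}
Let $\mm$ be a solution with $|\HH|\le M$. Suppose that on each set $\{|x-x_0|\le\rho,\ |t-t_0|\le\rho^2\}$ we have $\mm\cdot\pp\ge c_0>0$ for some $\pp\in\Sp$. Then $\|\nabla\mm(t)\|_\infty\le C(1+t^{-1/2})$, where $C$ depends only on $c_0,\rho,M,\Om$.
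\end{lemma}

\begin{proof}
Otherwise there is a sequence of such solutions for which the supremum of $\min(1,t)^{1/2}|\nabla\mm|$ tends to infinity. Rescale at points where it is nearly attained, and reflect if the limiting domain is a half-space. We obtain a free solution $\mm$ on $\R^3\times(-\infty,0]$ with bounded gradient, $|\nabla\mm(0,0)|=1$ and $\mm\cdot\pp\ge c_0$. By Struwe's monotonicity formula \cite{St},
\[
\Phi(\tau)=\tau\int_{\R^3}(4\pi\tau)^{-3/2}e^{-|x|^2/4\tau}|\nabla\mm(x,-\tau)|^2\,dx
\]
is nondecreasing. Duhamel's formula for $\mm\cdot\pp$ gives $c_0\int_0^\infty\Phi(\tau)\,d\tau/\tau\le1$. Hence $\Phi\equiv0$, a contradiction.
\end{proof}

The next inequality is of the type used in \cite{JK}.

\begin{lemma}\label{comp}
Let $\mm$ be a solution. Let $\tilde\mm:\overline Q\to\Sp$ be continuous with bounded gradient and solve \eqref{flow}, for the same $\HH$, with an additional bounded right-hand side $\mathbf R$. As long as $f=\frac12|\mm-\tilde\mm|^2\le\frac14$, the solution $\mm$ does not blow up, $\p_\nu f=0$, and
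\begin{equation}\label{ineq}
(\p_t-\Delta)f+\tfrac12|\nabla(\mm-\tilde\mm)|^2\le C(|\nabla\tilde\mm|^2+|\HH|^2)f+|\mathbf R|\sqrt{2f}.
\end{equation}
\end{lemma}

\begin{proof}
Blow-up is excluded by Lemma \ref{grad}. Since $f=1-\mm\cdot\tilde\mm$,
\begin{multline*}
(\p_t-\Delta)f=-|\nabla(\mm-\tilde\mm)|^2+(|\nabla\mm|^2+|\nabla\tilde\mm|^2)f\\
+(X_\HH(\mm)-X_\HH(\tilde\mm)-\mathbf R)\cdot(\mm-\tilde\mm).
\end{multline*}
Now use $|\nabla\mm|^2\le2|\nabla(\mm-\tilde\mm)|^2+2|\nabla\tilde\mm|^2$.
\end{proof}

For Lipschitz maps $\dd,\dd':\Ob\to\Sp$ and $T\ge0$, we write $\dd\xrightarrow{T}\dd'$ if for every $\eps>0$ some admissible field steers $\dd$, in time at most $T+\eps$, to a map within $\eps$ of $\dd'$ in the uniform norm. When $T=0$ we write $\dd\rs\dd'$. This relation is closed: if $\dd\xrightarrow{T_j}\dd_j$, $T_j\to T$ and $\dd_j\to\dd'$ uniformly, then $\dd\xrightarrow{T}\dd'$. By Lemma \ref{comp} with $\mathbf R=0$, solutions depend continuously on their data in the uniform norm. Hence the relation is also transitive, the times being added. We use both properties without further comment.

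\begin{lemma}\label{basic}
Let $\dd,\dd',\dd_j$ be Lipschitz maps into $\Sp$.
\begin{enumerate}
\item[(a)] If $A$ is a symmetric positive definite matrix, then $\dd\rs\Pi(A\dd)$.
\item[(b)] If $\dd=\dd'$ outside $\omega$ and $\|\dd-\dd'\|_\infty<2$, then $\dd\rs\dd'$.
\item[(c)] If $\dd\rs\dd_j$, $\|\dd_j-\dd'\|_\infty\le\frac12$ and $\dd_j\to\dd'$ in measure, then $\dd\rs\dd'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mm_s$, $0\le s\le1$, be a $C^1$ path in $C(\Ob;\Sp)$ with Lipschitz endpoints, such that $\p_s\mm_s=X_{\HH_1(s)}(\mm_s)$ for an admissible $\HH_1$. We claim that $\mm_0\rs\mm_1$. Approximate the path within $\eps$, together with its $s$-derivative, by a smooth path $\hat\mm_s$ in $\cN$. Apply Lemma \ref{comp} with $\HH(t)=T^{-1/2}\HH_1(t/T)$ and $\tilde\mm(t)=\hat\mm_{t/T}$. Here $|\mathbf R|\le C\eps/T+C_\eps$. For small $T$ we get $(\p_t-\Delta)f\le CT^{-1}(f+\eps^2)$, so $f\le C\eps^2$ on $[0,T]$. This proves the claim.

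For (a), take $\HH_1=\mathbf g$ constant and $\mm_s=\Pi(e^{s\,\mathbf g\otimes\mathbf g}\dd)$. Up to a positive factor, $A$ is a product of matrices $e^{\mathbf g\otimes\mathbf g}$. For (b), take $\mm_s=\Pi((1-s)\dd+s\dd')$ and $\HH_1=\chi_\omega(\mm_s+\p_s\mm_s)$.

For (c), choose $\tilde\mm\in\cN$ within $\eps\le\frac1{10}$ of $\dd'$ and compare it with $S_t\dd_j$. There is $t_\eps>0$, independent of $j$, such that $f\le\frac14$ and $f(t)\le e^{t\Delta}f(0)+C_\eps t$ for $t\le t_\eps$. For fixed $t>0$ we have $\limsup_j\|e^{t\Delta}f(0)\|_\infty\le\eps^2/2$. Let $j\to\infty$, then $t\to0$, then $\eps\to0$.
\end{proof}

Local controllability near a constant is proved in \cite{Liu}. We need it near any trajectory.

\begin{prop}\label{local}
Let $T\le1$ and let $\bar\dd$ be a free solution which is smooth on $\overline Q$. There is $\eps>0$, depending only on $T,\Om,\omega$ and $\sup_t\|\bar\dd(t)\|_{C^2}$, such that every $\dd_0$ with $\|\dd_0-\bar\dd(0)\|_{W^{1,\infty}}\le\eps$ can be steered to $\bar\dd(T)$ in time $T$ by a bounded field $\chi_\omega\HH_0$.
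\end{prop}

\begin{proof}
Consider the unconstrained system
\begin{equation}\label{ext}
\p_t\uu-\Delta\uu=|\nabla\uu|^2\uu-2\nabla\log|\uu|\cdot\nabla\uu+\chi_\omega\ff,\qquad\p_\nu\uu=0 .
\end{equation}
If $\uu$ does not vanish, then $\dd=\Pi\uu$ solves \eqref{flow} with $\HH=\chi_\omega(\dd+\ff^\top/|\uu|)$, where $\ff^\top=\ff-(\ff\cdot\dd)\dd$. Also, $\bar\dd$ solves \eqref{ext} with $\ff=0$. The linearization at $\bar\dd$ is
\[
\cL\yy=\p_t\yy-\Delta\yy-A\yy-\textstyle\sum_kB_k\p_k\yy,\qquad B_k=2\bar\dd\otimes\p_k\bar\dd-2\p_k\bar\dd\otimes\bar\dd,
\]
with $A$ bounded. Since $\sum_k\nu_kB_k=0$ on $\p\Om$, the adjoint is again a Neumann system with bounded coefficients of order at most one.

Fix a ball $\omega_0\Subset\omega$ and a time interval $(0,\tau)$ with $\tau\le1$. We use the following Carleman inequality \cite{FI,FGGP}. There are positive continuous functions $a_0,b_0$ on $\Ob$ such that, with $(\alpha,\xi)=(a_0,b_0)/(t(\tau-t))$, $s\ge C\tau$ and $\p_\nu\varphi=0$,
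\[
\iint e^{-2s\alpha}\big(s\xi|\nabla\varphi|^2+(s\xi)^3\varphi^2\big)\le C\iint e^{-2s\alpha}\big(|\p_t\varphi+\Delta\varphi|^2+\chi_{\omega_0}(s\xi)^3\varphi^2\big).
\]
Sum it over the components of a solution of the adjoint system, and absorb the lower order terms by taking $s/\tau$ a large constant. By duality, any datum $\yy_0$ is steered to zero by a control in $L^2(\omega_0\times(0,\tau))$ of norm at most $e^{C/\tau}\|\yy_0\|_{L^2}$. Let $\hat\yy$ be the controlled solution.

To get a bounded control we argue as in \cite{BGP}. Let $\mathbf Y$ be the uncontrolled solution, $\zeta=1-t/\tau$ and $\mathbf z=\hat\yy-\zeta\mathbf Y$. Let $\theta\in C_c^\infty(\omega)$ equal $1$ near $\overline{\omega_0}$. Then $\yy=\zeta\mathbf Y+(1-\theta)\mathbf z$ goes from $\yy_0$ to $0$, and $\cL\yy=\theta\zeta'\mathbf Y+[\cL,1-\theta]\mathbf z$ is supported in $\omega$. By local regularity for $\mathbf z$ away from $\omega_0$, both $\|\cL\yy\|_\infty$ and $\sup_t\|\yy(t)\|_{W^{1,\infty}}$ are at most $e^{C/\tau}\|\yy_0\|_{W^{1,\infty}}$.

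Finally we iterate, as in \cite{ACU}. Split $[0,T)$ into consecutive intervals of lengths $6T/(\pi k)^2$, $k\ge1$. On each of them apply in \eqref{ext} the linear control for the current value of $\uu-\bar\dd$. Let $a_k$ be the $W^{1,\infty}$ norm of $\uu-\bar\dd$ at the start of the $k$th interval. The remainder is quadratic, so \eqref{semi} gives $a_{k+1}\le e^{Ck^2}a_k^2$ as long as $e^{Ck^2}a_k$ is small. Hence $a_k\le(C'a_1)^{2^{k-1}}$ if $a_1$ is small. The control is bounded, $|\uu|\ge\frac12$, and $\uu(T)=\bar\dd(T)$.
\end{proof}

\section{Flattening by strong uniform fields}\label{s3}

The operation in this section replaces $\dd$ by $\pm\nn$ on a tube around $\dd^{-1}(\pm\nn)$ and leaves it unchanged elsewhere. The transition takes place along meridians.

\begin{prop}\label{flat}
Let $\dd\in\cN$, $\nn\in\Sp$, $Z_\pm=\dd^{-1}(\pm\nn)$ and $\sigma(x)=\dist(x,Z_+\cup Z_-)$. Suppose that $\nabla\dd$ has rank two on $Z_\pm$, and that $\pm\dd\cdot\nn\ge\frac12$ within distance $3r$ of $Z_\pm$. For every $\eta>0$ there are $\hat\dd\in\cN$ and $\mu:\Ob\to[0,1]$ such that
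\[
\dd\xrightarrow{\eta}\hat\dd,\qquad\big|\hat\dd-\Pi\big(\mu\dd+(1-\mu)(\dd\cdot\nn)\nn\big)\big|\le\eta .
\]
Moreover, $\mu(x)=1$ if $\sigma(x)\ge r+\eta$, and $\mu(x)=0$ if $\sigma(x)\le r-\eta$ and $\dist(x,\p\Om)\ge3r$.
\end{prop}

\begin{proof}
We may assume that $\eta<r/2$, that $Z_+\cup Z_-\ne\emptyset$, and that $\nn=(0,0,1)$. Write $\dd=(\dd',d_3)$. For small $t>0$ put
\[
\varepsilon=e^{-r^2/4t},\qquad\mm_0=\Pi(\dd',\varepsilon d_3),\qquad\mm(s)=S_s\mm_0=(\mm',m_3).
\]
We shall show that $\mm$ exists on $[0,t]$ and that $\hat\dd=\Pi(\mm'(t),m_3(t)/\varepsilon)$ has the required form. Lemma \ref{basic}(a) then gives $\dd\xrightarrow{t}\hat\dd$. All limits below are taken as $t\to0$.

Let $e=\frac12|\nabla\mm|^2$. We have $|\nabla\mm_0|^2\le C/(|\dd'|^2+\varepsilon^2)$ and $|\{|\dd'|<a\}|\le Ca^2$ for $a>0$. Since the energy decreases,
\begin{equation}\label{energy}
\int_\Om e(s)\le C\log(1/\varepsilon)\le C/t .
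\end{equation}

\emph{Step 1. For each fixed $\gamma>0$ and small $t$, we have $|\nabla\mm|\le C_\gamma$ on $\{\sigma\ge\gamma\}$ for all times $s\le t$ at which $\mm$ exists.}
We use Struwe's formula with a reflected kernel, as in \cite{MT,Ka}. For a smooth weight $\varphi>0$, integration by parts gives
\begin{multline}\label{mono}
\frac d{ds}\int e\varphi=\int e(\p_s\varphi+\Delta\varphi)-\int\varphi\,\nabla^2\log\varphi\,(\nabla\mm,\nabla\mm)\\
-\int\varphi\,|\p_s\mm+\nabla\log\varphi\cdot\nabla\mm|^2-\int_{\p\Om}e\,\p_\nu\varphi .
\end{multline}
Let $x\mapsto x^*$ be a smooth map on $\Ob$ which is the reflection across $\p\Om$ in an open collar. Let $\zeta\ge0$ be smooth, zero near $\p\Om$, and positive outside the collar. For $x_0\in\Ob$ set $\rho_1=|x-x_0|^2$ and $\rho_2=|x^*-x_0|^2+\zeta(x)$. In the collar $\dist(x,\p\Om)\le|x^*-x_0|$. Therefore, uniformly in $x_0$,
\[
\rho_i\ge c|x-x_0|^2,\qquad\nabla^2\rho_i=2I+O(\rho_i^{1/2}),\qquad|\nabla\rho_i|^2=4\rho_i+O(\rho_i^{3/2}).
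\]
For $s_0\le2t$ let $\tau=s_0-s$, $\varphi_i=\tau^{-3/2}e^{-\rho_i/4\tau}$ and $\Psi(s)=\tau\int e(\varphi_1+\varphi_2)$. Since $\p_\nu(\varphi_1+\varphi_2)=0$, adding \eqref{mono} for the two weights gives
\[
\Psi'\le C\tau\sum_i\int e\varphi_i\Big(\frac{\rho_i^{1/2}}{\tau}+\frac{\rho_i^{3/2}}{\tau^2}\Big)\le C\tau^{-4/5}\Psi+C\tau\int e .
\]
In the last step we treated $\rho_i\le\tau^{4/5}$ and $\rho_i>\tau^{4/5}$ separately. Suppose $\sigma(x_0)\ge\gamma/2$. As $\mm_0$ is bounded in $C^2$ on $\{\sigma\ge\gamma/4\}$, \eqref{energy} gives $\Psi(0)\le Ct$, and then $\Psi(s)\le Ct$ for $s<s_0$.

Now let $(\sigma-\gamma/2)_+|\nabla\mm|$ attain its maximum over $\Ob\times[0,t']$ at $(x_0,s_1)$, where $t'\le t$ is less than the time of existence. Put $N=|\nabla\mm(x_0,s_1)|$. If the maximum is at least $2$, then $|\nabla\mm|\le2N$ on $B(x_0,1/N)\times[0,s_1]$. Local $C^{1+\alpha}$ estimates, valid up to the initial time, give $|\nabla\mm(s_1)|\ge N/2$ on $B(x_0,c/N)\cap\Om$. With $s_0=s_1+\min(t,N^{-2})$ we get $c\min(tN^2,1)\le\Psi(s_1)\le Ct$. Thus $N\le C$ for small $t$, which proves Step 1. By local estimates it also follows that
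\begin{equation}\label{phase}
\mm'\to\dd'/|\dd'|\quad\text{uniformly on }\{\sigma\ge\gamma\},\ s\le t,\quad\text{for each }\gamma>0 .
\end{equation}

\emph{Step 2. Existence and the form of $\hat\dd$.}
Fix $\gamma<\eta/4$ and let $N_\pm=\{\dist(x,Z_\pm)<\gamma\}$. Let $\Gamma$ be the Neumann fundamental solution of $\p_s-\Delta-\chi_{\{\sigma\ge\gamma\}}|\nabla\mm|^2$. By Step 1, $K\le\Gamma\le e^{Ct}K$. Duhamel's formula gives
\[
m_3=\varepsilon y+W_+-W_-,\qquad W_\pm(x,s)=\pm\int_0^s\!\!\int_{N_\pm}\Gamma\,|\nabla\mm|^2m_3 ,
\]
where $y$ is the evolution under $\Gamma$ of $d_3(|\dd'|^2+\varepsilon^2d_3^2)^{-1/2}$. This initial value is bounded in $L^1$. Hence, for $s\le t$, we have $y\to d_3/|\dd'|$ uniformly on $\{\sigma\ge\gamma\}$, and $\pm y\ge c/\gamma$ on $N_\pm$ with $c$ independent of $\gamma$. By \eqref{gauss} and \eqref{energy},
\begin{equation}\label{far}
W_\pm=o(\varepsilon)\quad\text{where }\dist(x,Z_\pm)\ge r+\eta .
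\end{equation}
Note that $\dist(Z_+,Z_-)>3r$. As long as $\pm m_3\ge0$ on $N_\pm$, we have $W_\pm\ge0$, and so
\begin{equation}\label{core}
\pm m_3\ge c\varepsilon/\gamma\quad\text{on }N_\pm .
\end{equation}
By continuity, \eqref{core} holds as long as $\mm$ exists and $s\le t$. On $\{\sigma\ge\gamma/2\}$ the solution is uniformly continuous by Step 1. Lemma \ref{grad} now shows that $\mm$ exists on $[0,t]$.

By \eqref{core}, $|\hat\dd\mp\nn|\le C\gamma$ on $N_\pm$. We set $\mu=0$ there and choose $\gamma$ with $C\gamma\le\eta$. On $\{\sigma\ge\gamma\}$, at time $t$,
\[
|\dd'|\,(\mm',m_3/\varepsilon)=\big(\dd',\ d_3+|\dd'|(W_+-W_-)/\varepsilon\big)+o(1).
\]
By \eqref{far} we can take $\mu=1$ where $\sigma\ge r+\eta$, and
\[
\mu=\Big(1+\frac{|\dd'|W_\pm}{\varepsilon|d_3|}\Big)^{-1}\quad\text{where }\gamma\le\dist(x,Z_\pm)<r+\eta .
\]

\emph{Step 3. Lower bound for $W_\pm$.}
It remains to show that $W_\pm(x,t)/\varepsilon\to\infty$ uniformly where $\dist(x,Z_\pm)\le r-\eta$ and $\dist(x,\p\Om)\ge3r$. Then $\mu$ can be replaced by $0$ there. Consider the sign $+$. Cover $\{z\in Z_+:\dist(z,\p\Om)\ge2r\}$ by finitely many cylinders in $N_+$ of diameter at most $\gamma$, each made of parallel discs $D$ such that $\dd'|_{\p D}$ winds once around $0$. By \eqref{phase} and degree theory, $\mm'(D)$ contains the disc of radius $\frac12$ at every time $s\le t$. Where $|\mm'|\le\frac12$ in $N_+$ we have $m_3\ge\frac12$. The area formula therefore gives $\int_D|\nabla\mm|^2m_3\ge c$. So the integral of $|\nabla\mm|^2m_3$ over each cylinder is bounded below, independently of $s$ and $t$.

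One of the cylinders lies within distance $r-\eta/2$ of $x$. For $z$ in it and small $\tau$, the maximum principle on $B(z,3r/2)$ gives $K(\tau,x,z)\ge\frac12(4\pi\tau)^{-3/2}e^{-|x-z|^2/4\tau}$. Integrating over $0<s<\kappa t$, with $\kappa>0$ small and fixed, we find
\[
W_+(x,t)\ge c\,t^{-1/2}\exp\Big(-\frac{(r-\eta/2)^2}{4(1-\kappa)t}\Big).
\]
The quotient of the right side by $\varepsilon$ tends to infinity.
\end{proof}

\section{Forces depending on the gradient}\label{s4}

Fix $\pp\in\Sp$ and identify $\pp^\perp$ with $\R^2$. Where $\dd\cdot\pp\ne0$ we use the central projection and put
\[
\vv=\frac{\dd}{\dd\cdot\pp}-\pp\in\R^2,\qquad G=\nabla\vv\,\nabla\vv^T,\qquad J=\sqrt{\det G}.
\]
This chart identifies antipodal points and sends great circles to lines. We call $\lambda(x)=(\vv(x),G(x))$ the \emph{label} of $x$. Let $\cP$ be the set of positive definite $2\times2$ matrices. Given $F(\vv,G)\in\R^2$ vanishing for large $|\vv|$, let $F[\dd](x)$ be the tangent vector at $\dd(x)$ whose image in the chart is $F(\lambda(x))$. It is zero where $\dd\cdot\pp=0$.

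\begin{prop}\label{feedback}
Let $F:[0,T]\times\R^2\times\cP\to\R^2$ be continuous, compactly supported, and uniformly Lipschitz in $(\vv,G)$. Extend it by zero to singular $G$. If $\bar\dd:\overline Q\to\Sp$ is continuous with bounded gradient and
\begin{equation}\label{fb}
\p_t\bar\dd-\Delta\bar\dd=|\nabla\bar\dd|^2\bar\dd+F(t)[\bar\dd],\qquad\p_\nu\bar\dd=0,
\end{equation}
then $\bar\dd(0)\xrightarrow{T}\bar\dd(T)$.
\end{prop}

There is no restriction on the size of $F$. We begin with the forces produced by three successive flattenings. Let $a,b\in\R^2\setminus\{0\}$, $0<\rho<\frac13$ and $R\ge3$. For $G\in\cP$ put $L=G^{1/2}$ and $\xi=L^{-1}b$. Define three discs in $\R^2$ as follows.
\begin{itemize}
\item $D_1$ has center $0$ and radius $\rho$.
\item $D_2$ has center $\rho L^{-1}a/|L^{-1}a|$ and radius $1$, so that $D_1\Subset D_2$.
\item $D_3$ has center $\max(1,\theta)\xi$ and radius $R$, where $\theta>0$ is determined by $\theta\xi\in\p D_2$.
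\end{itemize}
Set
\begin{equation}\label{mass}
\cM(G)=\int_{D_3}(b-Ly)\,dy-\int_{D_2\setminus D_3}Ly\,dy=-\pi R^2(\theta-1)_+b+O(|L|),
\end{equation}
where the last term is uniform in $R$. An \emph{elementary force} is a function $\phi(\vv)J\cM(G)$ with $0\le\phi\in C_c(\R^2)$. Since $\theta\le2|L|/|b|$, it extends continuously by zero to singular $G$. Replacing $(a,b)$ by $(-a,-b)$ changes its sign.

\begin{lemma}\label{dense}
Every $F\in C_c(\R^2\times\cP;\R^2)$ is a limit of finite sums of elementary forces, uniformly for $G$ in any given bounded set. The functions $\phi$ can be taken with support in a fixed ball.
\end{lemma}

\begin{proof}
Let $\cP_M=\{G\in\cP:|G|\le M\}$. By a partition of unity in $\vv$, it suffices to show that the functions $J\cM$ span a dense subspace of $C_0(\cP_M;\R^2)$. Fix a unit vector $b$. Use \eqref{mass} with $\kappa b$ in place of $b$, divide by $R^2$, and let $R\to\infty$. This shows that the closed span contains $J(\theta-\kappa)_+b$ for all $\kappa>0$. So it suffices to prove that a finite signed measure $\mu$ on $\cP_M$ is zero if $\int(\theta-\kappa)_+\,d\mu=0$ for all $\kappa,a,\rho$.

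Integrating against $\kappa^{s-2}d\kappa$ gives $\int\theta^s\,d\mu=0$ for $s>1$. If $\beta$ is the angle between $L^{-1}a$ and $\xi$, then
\[
\theta=|\xi|^{-1}\sqrt{1-\rho^2}\,\big(z+\sqrt{1+z^2}\big),\qquad z=\frac{\rho\cos\beta}{\sqrt{1-\rho^2}} .
\]
The Taylor coefficients of $(z+\sqrt{1+z^2})^s$ satisfy $c_0=1$, $c_1=s$ and $(j+1)(j+2)c_{j+2}=(s^2-j^2)c_j$. None of them vanishes when $s$ is not an integer. Varying $\rho$, we obtain $\int|\xi|^{-s}\cos^j\beta\,d\mu=0$ for all $j\ge0$ and, by continuity, all $s\ge1$. As $|\xi|^{-1}$ is positive and bounded, the image of $\mu$ under $(|\xi|,\cos\beta)$ is zero.

Now take $a=b^\perp+\tau b$ with $\tau\in\R$. Then $\cot\beta=X+\tau Y$, where $X=J\,b^\perp\cdot G^{-1}b$ and $Y=J|\xi|^2$. The Fourier transform of the image of $\mu$ under $(|\xi|,X,Y)$ therefore vanishes at all points $(k_0,k,k\tau)$, hence everywhere. Since $(|\xi|,X,Y)$ determines $G$, we conclude that $\mu=0$.
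\end{proof}

Let $\|f\|_*=\|(1-\Delta)^{-1}f\|_{L^2}$, with the Neumann Laplacian. This norm defines the weak-$*$ topology on bounded subsets of $L^\infty$.

\begin{lemma}\label{kick}
Let $F$ be an elementary force and $M>0$. There is a constant $C$ with the following property. Let $\mathcal K\subset\cN$ be precompact in $C^1(\Ob)$, with $\|\nabla\dd\|_\infty\le M$ on $\mathcal K$, and let $\eps>0$. For all sufficiently small $h$ and all $\dd\in\mathcal K$ there is $\hat\dd\in\cN$ with
\[
\dd\xrightarrow{2h^2}\hat\dd,\quad\|\hat\dd-\dd\|_\infty\le Ch,\quad\|\nabla\hat\dd\|_\infty\le C,\quad\|\hat\dd-\dd-hF[\dd]\|_*\le\eps h .
\]
\end{lemma}

\begin{proof}
It suffices to treat a sequence $h\to0$ and maps $\dd=\dd_h$ converging in $C^1$ to some $\dd_\infty$. Put $\delta=k^2h$, where the large constant $k$, depending on $F$ and $M$, is fixed below. We may assume $\phi\le1$: otherwise we divide $\phi$ by a constant and multiply $\delta$ by it. Choose subsets $\Lambda_h$ of the lattice $k\delta\mathbb Z^2$, contained in $\supp\phi$, such that $(k\delta)^2$ times their counting measure converges weakly to $\phi\,d\vv$. We translate $\Lambda_h$ by a vector $o\in[0,k\delta]^2$, also chosen below.

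\emph{Step 1. Construction.}
For each $n\in\Lambda_h$ in turn, apply Proposition \ref{flat} three times: at the values with coordinates
\begin{equation}\label{three}
n,\qquad n+\delta^2a,\qquad n+\delta b,
\end{equation}
with radii $\rho\delta$, $\delta$ and $R\delta$ respectively. By Sard's theorem, an arbitrarily small shift of each value makes the rank hypothesis true. We take these shifts and the tolerances $\eta$ so small that their sum is at most $\delta^4$. In the chart, and up to these errors, a flattening at the value $n'$ replaces $\vv$ by $n'+\mu(\vv-n')$, where $\mu\in[0,1]$ equals $0$ and $1$ on the sets described in Proposition \ref{flat}.

Up to the same errors, the three flattenings attached to $n$ can change the map at $x$ only if
\begin{equation}\label{touch}
\vv(B(x,C\delta)\cap\Om)\text{ comes within }\delta^3\text{ of one of the values \eqref{three}},
\end{equation}
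where $\vv$ is the original map. So they act only where $|\vv-n|\le C_1\delta$, and the new values stay in that disc. Here $C_1$ is independent of $k$. We take $k=3C_1$. By induction on the lattice points, the operations attached to different $n$ do not interfere, and the current map stays within $C\delta$ of $\dd$. This also verifies the second hypothesis of Proposition \ref{flat}. The final map $\dd^\sharp\in\cN$ satisfies $\dd\xrightarrow{h^2}\dd^\sharp$ and $\|\dd^\sharp-\dd\|_\infty\le Ch$.

\emph{Step 2. We have $(\dd^\sharp-\dd)/h\to F[\dd_\infty]$ weakly-$*$.}
Only points where $\vv$ is bounded matter. Consider first the set where $J=0$ for $\dd_\infty$. For $x$ in this set, $\vv(B(x,C\delta)\cap\Om)$ lies within $o(\delta)$ of a segment of length $C\delta$, uniformly in $x$. So \eqref{touch} holds for some $n$ only for a proportion $o(1)$ of the translations. By Fubini's theorem we can choose the translation so that $(\dd^\sharp-\dd)/h\to0$ in $L^1$ on this set.

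Next consider points $x_h$ with $\vv(x_h)=n\in\Lambda_h$, converging to a point $x\in\Om$ at which $J>0$. In the variable $y=(\,\cdot\,-x_h)/\delta$, the map $(\vv-n)/\delta$ converges in $C^1_{\rm loc}$ to the linear map $L=\nabla\vv_\infty(x)$. Identify $(\ker L)^\perp$ with $\R^2$ so that $L$ becomes $G^{1/2}$, and identify each disc $D_i$ with the cylinder $D_i\times\ker L$. We follow the three flattenings in these variables.

After the first, the rescaled map is $\mu\,(Ly+o(1))+O(\delta^2)$, with $\mu=0$ in $D_1$ and $\mu=1$ outside, apart from an $o(1)$ neighborhood of $\p D_1$. It can equal $\delta a+O(\delta^2)$ only near $\p D_1$, at points where $Ly$ has nearly the direction of $a$. By degree theory it takes the second value in every cross-section. Thus the second fiber converges to the axis of $D_2$.

Since $D_1\Subset D_2$, after the second flattening the map is $\mu Ly+o(1)$, with $\mu=0$ in $D_2$ and $\mu=1$ outside, apart from an $o(1)$ neighborhood of $\p D_2$. The same argument shows that the third fiber converges to the axis of $D_3$. After the third flattening, the rescaled displacement converges boundedly and in measure to
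\[
(b-Ly)\chi_{D_3}-Ly\,\chi_{D_2\setminus D_3}.
\]
Its integral over a cross-section is $\cM(G)$. Let $\psi$ be continuous with compact support in $\Om\cap\{J>0\}$. By the choice of $\Lambda_h$ and the coarea formula,
\begin{align*}
\int\psi\,(\vv^\sharp-\vv)\,dx&=\delta^3\sum_{n\in\Lambda_h}\int_{\{\vv=n\}}\psi\,\cM(G)\,d\mathcal H^1+o(h)\\
&=\frac{\delta}{k^2}\int\psi\,\phi(\vv)J\cM(G)\,dx+o(h).
\end{align*}
As $\delta/k^2=h$, this proves Step 2.

\emph{Step 3. Smoothing.}
Let $\mm(t)=S_t\dd^\sharp$ and $\hat\dd=\mm(h^2)$. Apply Lemma \ref{comp} with $\tilde\mm=S_t\dd$, whose gradient is bounded. It shows that $\mm$ exists on $[0,h^2]$ and that $|\mm-\dd|\le Ch$ there. Applying Duhamel's formula to \eqref{ineq}, we also get $\int_0^{h^2}e^{(h^2-s)\Delta}|\nabla\mm|^2ds\le Ch^2$. Hence $\hat\dd=e^{h^2\Delta}\dd^\sharp+O(h^2)$ uniformly, and $\|\hat\dd-\dd^\sharp\|_*\le Ch^2$.

By Lemma \ref{grad}, $|\nabla\mm|\le C/h$ for $h^2/2\le t\le h^2$. After parabolic rescaling by $h$, the equation is a linear system for $\mm$ with bounded first order coefficients and no term of order zero. The oscillation of $\mm$ on unit cylinders is $O(h)$, so its rescaled gradient is $O(h)$ by local estimates. That is, $|\nabla\hat\dd|\le C$.
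\end{proof}

\begin{proof}[Proof of Proposition \ref{feedback}]
Let $M=\|\nabla\bar\dd\|_\infty$ and let $\eps>0$ be small. By Lemma \ref{dense} there is $F_\eps=\frac1N\sum_{i=1}^NF_i(t)$ with these properties. Each $F_i(t)$ is elementary and piecewise constant in $t$, and vanishes for $t<\eps^2$. For $t\ge\eps^2$ we have $|F_\eps-F|\le\eps$ at all labels of maps whose gradient is at most $M+1$.

Suppose that $\dd^*$ solves \eqref{fb} with $F_\eps$ in place of $F$ on some interval $[0,T^*]$, with $\dd^*(0)=\bar\dd(0)$ and $|\nabla\dd^*|\le M+1$. By \eqref{semi}, $E(t)=\|\dd^*(t)-\bar\dd(t)\|_{W^{1,\infty}}$ satisfies $E(t)\le C\eps+C\int_0^t(t-s)^{-1/2}E(s)\,ds$. Here $C$ involves the Lipschitz constant of $F$ but not $F_\eps$. Hence
\begin{equation}\label{gron}
E\le C\eps<\tfrac12 .
\end{equation}
In particular, by continuation, the free solution starting at $\bar\dd(0)$ has gradient at most $M+\frac12$ on $[0,\eps^2]$.

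For small $h$ let $t_k=kh$. Define $\dd^h$, starting at $\bar\dd(0)$, to be a free solution between the times $t_k$. At each $t_k>\eps^2$ let it jump as in Lemma \ref{kick}, for the force $F_i(t_k)$ with $i\equiv k\pmod N$. Stop at the first time $t_k=T_h$ at which $\|\nabla\dd^h(t_k^-)\|_\infty>M+1$ or $t_k+h>T$. Up to that time $\nabla\dd^h$ is bounded independently of $h$. If $h\mathbf r_j$ denotes the $j$th jump, then $|\mathbf r_j|\le C$ and
\[
\dd^h(t)=e^{t\Delta}\bar\dd(0)+\int_0^te^{(t-s)\Delta}|\nabla\dd^h|^2\dd^h\,ds+h\sum_{t_j<t}e^{(t-t_j)\Delta}\mathbf r_j .
\]
By \eqref{semi}, the maps $\dd^h(t_k^-)$ with $\eps^2<t_k\le T_h$ lie in a bounded subset of $C^{3/2}(\Ob)$ which does not depend on $h$. By induction on $k$, Lemma \ref{kick} applies at every step with one fixed set $\mathcal K$, and
\[
\max_k\|\mathbf r_k-F_i(t_k)[\dd^h(t_k^-)]\|_*\to0 .
\]

The same formula gives $\|\dd^h(t)-\dd^h(s)\|_\infty\le C(|t-s|+h)^{1/2}$. For each fixed $\kappa>0$, it also gives a $C^{3/2}$ bound at all times $t\ge\eps^2$ which are at least $\kappa h$ after the last jump. Along a subsequence, therefore, $T_h\to T^*$ and $\dd^h\to\dd^*$ uniformly. The convergence holds in $C^1$ at the times $t_k^-$, uniformly in $k$, and $\nabla\dd^h\to\nabla\dd^*$ boundedly and in measure. Passing to the limit in the weak formulation, we see that $\dd^*$ solves \eqref{fb} with the force $F_\eps$, and $|\nabla\dd^*|\le M+1$. By \eqref{gron}, the stopping is not caused by the gradient when $h$ is small. So $T^*=T$.

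The jumps take total time $O(h)$. Hence $\bar\dd(0)\xrightarrow{T}\dd^*(T)$, and we conclude by \eqref{gron} on letting $\eps\to0$.
\end{proof}

\section{Local deformations}\label{s5}

A force $F[\dd]$ acts in the same way at all points with the same label. In three dimensions such coincidences cannot be avoided, and we separate them by means of second derivatives.

Let $\dd\in\cN$, and let $x_0\in\Om$ be a point where $\nabla\dd$ has rank two. Use the chart centered at $\pp=\dd(x_0)$, and let $Z$ be the set of points of $\Ob$ where $\vv=0$ and $J>0$. Then $Z\cap\Om$ is a smooth curve. Since $\p_\nu\dd=0$, the set $Z\cap\p\Om$ is discrete. For $\ee\in\R^2$ put $v_\ee=\vv\cdot\ee$. Besides the quadratic form $G(x)(\ee)=|\nabla v_\ee|^2$, consider the cubic form
\[
P(x)(\ee)=\nabla v_\ee\cdot\nabla|\nabla v_\ee|^2=2\nabla^2v_\ee(\nabla v_\ee,\nabla v_\ee).
\]
We call $x_0$ \emph{distinguished} for $\dd$ if
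\begin{enumerate}
\item[(D1)] $G(x)=G(x_0)$ for at most countably many $x\in Z$;
\item[(D2)] $(G,P)(x)\ne(G,P)(x_0)$ for all $x\in Z\setminus\{x_0\}$;
\item[(D3)] the derivative of $(G,P)$ along $Z$ at $x_0$ is not zero.
\end{enumerate}

\begin{prop}\label{deform}
If $x_0$ is distinguished for $\dd$, there are a ball $B\Subset\Om$ centered at $x_0$ and a $C^3$ neighborhood $\cU$ of $\dd$ in $\cN$ such that $\mm^1\rs\mm^2$ whenever $\mm^1,\mm^2\in\cU$ agree outside $B$.
\end{prop}

The intermediate maps in the proof do not satisfy the Neumann condition. The next lemma handles the resulting boundary layer.

\begin{lemma}\label{layer}
Let $f\in C^\infty(\Ob)$ and let $Y$ be a smooth vector field tangent to $\p\Om$. Then $Y\cdot\nabla e^{t\Delta}f\to Y\cdot\nabla f$ uniformly as $t\to0$.
\end{lemma}

\begin{proof}
Let $b=\dist(\cdot,\p\Om)$. Let $g$ be smooth and supported in a collar, with $g=-\p_\nu f$ and $\p_\nu g=0$ on $\p\Om$. Let $\vartheta(b,t)$ solve the heat equation on $b>0$ with $\vartheta(b,0)=0$ and $\p_b\vartheta(0,t)=-1$. Then $|\p_b\vartheta|\le1$ and $|\vartheta|+b|\p_b\vartheta|\le C\sqrt t$. The function $z=e^{t\Delta}f-f-g\vartheta$ vanishes initially, satisfies the Neumann condition, and has $(\p_t-\Delta)z$ bounded. So $|\nabla z|\le C\sqrt t$. Finally $|Y\cdot\nabla b|\le Cb$, whence $|Y\cdot\nabla(g\vartheta)|\le C\sqrt t$.
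\end{proof}

\begin{proof}[Proof of Proposition \ref{deform}]
\emph{Step 1. Choice of coordinates.}
Put $G_0=G(x_0)$. For almost every unit vector $\ee$ the following hold.
\begin{enumerate}
\item[(a)] $G(x)(\ee)=G_0(\ee)$ for at most countably many $x\in Z$.
\item[(b)] $P(x)(\ee)\ne P(x_0)(\ee)$ whenever $x\in Z\setminus\{x_0\}$ and $G(x)=G_0$.
\item[(c)] The derivative of $(G(\ee),P(\ee))$ along $Z$ at $x_0$ is not zero.
\end{enumerate}
Indeed, (b) and (c) follow from (D1)--(D3), since a nonzero form vanishes in only finitely many directions. For (a), write $\ee=(\cos\varphi,\sin\varphi)$. Near a point of $Z\cap\Om$ where $G-G_0$ is nonzero and has a null direction, the equation takes the form $\cos(2\varphi-\alpha(x))=\alpha_1(x)$, with $\alpha,\alpha_1$ smooth. Its solutions have $2\varphi\equiv\alpha\pm\arccos\alpha_1$ where $|\alpha_1|<1$, and $2\varphi\equiv\alpha$ modulo $\pi$ where $|\alpha_1|=1$. By Sard's theorem these level sets are discrete for almost every $\varphi$. Together with (D1), this gives (a).

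Fix such an $\ee$, and choose orthonormal coordinates $\vv=(u,v)$ with $v=v_\ee$. Write
\[
w=G_{22}=|\nabla v|^2,\qquad \ell=(u,v,w),\qquad\ell_0=\ell(x_0)=(0,0,w_0),
\]
and from now on write $P$ for $\nabla v\cdot\nabla w$. We cut off $u$ and $v$ outside a large disc, so that they become smooth functions on $\Sp$. A subscript will indicate the map to which $G$ or $\ell$ belongs.

\emph{Step 2. A shear.}
The set $\{G_\dd(x):\ell_\dd(x)=\ell_0\}$ is compact, and by (a) it meets $\cP$ in a countable set. So it misses some small sphere centered at $G_0$. Hence there is $\chi\in C_c^\infty(\cP)$, equal to $1$ near $G_0$, which is locally constant with values $0$ or $1$ near this set. Choose $q\in C_c^\infty(\R^3)$ equal to $w-w_0$ near $\ell_0$. If its support is small enough, compactness gives $\gamma>0$ such that
\begin{equation}\label{lock}
\chi(G_\mm)q(\ell_\mm)=\chi(G_\dd)q(\ell_\mm)\quad\text{whenever }\|\mm-\dd\|_{W^{1,\infty}}\le\gamma .
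\end{equation}
For $\mm\in\cN$ near $\dd$, define $\Theta_s\mm$ by keeping $v$ fixed and solving, at each point $x$, the ordinary differential equation
\[
\p_su=\chi(G_\dd)\,q(u,v,w).
\]
This does not change $w$. The operator $\Theta_s$ is local, preserves smoothness, and is continuous from $C^3$ to $C^2$. We claim that for small $\beta>0$,
\begin{equation}\label{shear}
\mm\rs\Theta_\beta\mm\rs\mm\quad\text{if }\mm\in\cN\text{ and }\|\mm-\dd\|_{C^3}\le\beta .
\end{equation}

Let $\bar\mm(t)$ be $\Theta_{\beta t/T}\mm$ or $\Theta_{\beta(1-t/T)}\mm$. With the corresponding sign, put $F=\pm\beta T^{-1}(\chi(G)q(\ell),0)$. Let $\yy$ be the local solution of \eqref{fb} starting at $\bar\mm(0)$. The following estimates hold as long as $t\le T$ and $\|\yy-\dd\|_{W^{1,\infty}}\le\gamma$, with constants independent of $\beta$ and $T$.

The force does not move $v$, so $v(\yy)$ solves the heat equation with a bounded right-hand side. Its initial value $v(\mm)$ satisfies the Neumann condition. Hence $\|v(\yy)-v(\mm)\|_{C^1}\le C\sqrt T$, and by \eqref{lock},
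\begin{equation}\label{ferr}
|F[\yy]-\p_t\bar\mm|\le C\beta T^{-1}\big(|\yy-\bar\mm|+\sqrt T\big).
\end{equation}
Write
\begin{multline*}
\yy(t)=\Big[e^{t\Delta}\bar\mm(0)+\int_0^te^{(t-s)\Delta}\p_s\bar\mm\,ds\Big]\\
+\int_0^te^{(t-s)\Delta}\big(F[\yy]-\p_s\bar\mm+|\nabla\yy|^2\yy\big)\,ds .
\end{multline*}
Both $\bar\mm(0)-\dd$ and $T\p_t\bar\mm$ are $O(\beta)$ in $C^1$. By \eqref{semi}, the bracket is $\bar\mm(t)+O(\sqrt T)$ in $L^\infty$ and $\dd+O(\beta+\sqrt T)$ in $W^{1,\infty}$. Gronwall's lemma and \eqref{ferr} give $\|\yy-\bar\mm\|_\infty\le C\sqrt T$. So the left side of \eqref{ferr} is at most $C\beta/\sqrt T$, and \eqref{semi} gives $\|\yy-\dd\|_{W^{1,\infty}}\le C(\beta+\sqrt T)$.

For small $\beta$ and $T$ this is less than $\gamma/2$. Thus $\yy$ exists on $[0,T]$ and the estimates hold throughout. Proposition \ref{feedback} gives $\bar\mm(0)\xrightarrow{T}\yy(T)$, and \eqref{shear} follows on letting $T\to0$.

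\emph{Step 3. The shear separates the labels.}
Mark the quantities belonging to $\Theta_\beta\dd$ with a superscript $\beta$. We have $G^\beta=G+O(\beta)$, and $\ell^\beta(x)=\ell_0$ if and only if $\ell(x)=\ell_0$. If $\ell(x)=\ell_0$ and $\chi(G(x))=0$, then $|G(x)-G_0|\ge c$. The points with $\ell(x)=\ell_0$ and $\chi(G(x))=1$ are countable by (a), and only finitely many of them lie on $\p\Om$. Near each of them $u^\beta=u+\beta(w-w_0)$. So at these points $G^\beta$ is a polynomial in $\beta$, and
\[
G^\beta_{12}=G_{12}+\beta P
\]
holds nearby. By (b), for all but countably many small $\beta$ we have:
\begin{enumerate}
\item[(i)] $\lambda^\beta(x)\ne\lambda^\beta(x_0)$ for all $x\in\Om\setminus\{x_0\}$;
\item[(ii)] if $x\in\p\Om$ and $\ell(x)=\ell_0$, then $G^\beta_{12}(x)\ne G^\beta_{12}(x_0)$ or $|G(x)-G_0|\ge c$, with $c$ independent of $\beta$.
\end{enumerate}
A vector killed by $d\lambda^\beta(x_0)$ is killed by $dv$, $dw$ and $du$, so it is tangent to $Z$. If it is nonzero, then by (c) it is not killed by $dP$. Since it is killed by $dG_{12}+\beta\,dP$, this can happen for at most one $\beta$. Hence we may also assume that $\lambda^\beta$ is an immersion at $x_0$.

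Fix such a $\beta$, small compared with $c$, and write $\Theta=\Theta_\beta$. Choose a ball $B'\Subset\Om$ centered at $x_0$ on which $\lambda^\beta$, and every map $C^1$-close to it, is uniformly bi-Lipschitz. We claim that there are a compact neighborhood $O\subset\R^2\times\cP$ of $\lambda^\beta(x_0)$ and a $C^3$ neighborhood $\cU$ of $\dd$ such that
\begin{equation}\label{avoid}
\text{for }\mm\in\cU\text{ and small }t,\text{ the labels of }S_t\Theta\mm\text{ outside }B'\text{ avoid }O.
\end{equation}
Here the smallness of $t$ may depend on $\mm$.

To see this, fix $\mm$ and let $t\to0$. Then $S_t\Theta\mm\to\Theta\mm$ in $C^\infty_{\rm loc}(\Om)$, and $S_t\Theta\mm=\dd+O(\beta+\sqrt t)$ in $W^{1,\infty}$. Along the free flow, $u$ and $v$ differ from the heat evolutions of their initial values by $O(\sqrt t)$ in $C^1$. The initial value of $v$ satisfies the Neumann condition, so $v$ converges in $C^1(\Ob)$. By Lemma \ref{layer}, $\nabla u\cdot\nabla v$ also converges uniformly. Thus $\ell$ and $G_{12}$ converge uniformly up to the boundary.

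If \eqref{avoid} failed, there would be maps $\mm_j\to\dd$, times $t_j$ tending to $0$ as fast as we please, and points $x_j\to x\notin B'$, such that the label of $S_{t_j}\Theta\mm_j$ at $x_j$ tends to $\lambda^\beta(x_0)$. If $x\in\Om$, this contradicts (i). If $x\in\p\Om$, it gives $\ell(x)=\ell_0$, $G^\beta_{12}(x)=G^\beta_{12}(x_0)$ and $|G(x)-G_0|\le C\beta$, which contradicts (ii).

\emph{Step 4. The deformation.}
Choose a ball $B\Subset B'$ centered at $x_0$ and a compact set $O'$ in the interior of $O$, such that $\lambda^\beta(\overline B)$ lies in the interior of $O'$. Let $\mm^1,\mm^2\in\cU$ agree outside $B$, and set
\[
\bar\dd(t)=\Pi\Big(S_t\Theta\mm^1+\frac tT(\Theta\mm^2-\Theta\mm^1)\Big),\qquad0\le t\le T .
\]
The residual $\ff=\p_t\bar\dd-\Delta\bar\dd-|\nabla\bar\dd|^2\bar\dd$ is tangent to the sphere, smooth, and supported in $\overline B$. Shrink $\cU$, and take $T$ small. Then the label map $\lambda_t$ of $\bar\dd(t)$ is uniformly bi-Lipschitz on $B'$ and sends $\overline B$ into $O'$. By \eqref{avoid}, it avoids $O$ outside $B'$.

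Let $f_1,f_2$ be the components of $\ff$ in the chart. Let $\zeta$ be a smooth cutoff supported in $O$ and equal to $1$ on $O'$. For a large constant $N$ define
\[
F_i(t,\lambda)=\zeta(\lambda)\inf_{x\in B'}\big(f_i(x,t)+N|\lambda-\lambda_t(x)|\big).
\]
Then $F$ satisfies the hypotheses of Proposition \ref{feedback}, and $F(t)[\bar\dd]=\ff$. So $\Theta\mm^1\xrightarrow{T}\bar\dd(T)$. Letting $T\to0$, we get $\Theta\mm^1\rs\Theta\mm^2$. With \eqref{shear}, this gives $\mm^1\rs\mm^2$.
\end{proof}

\section{Generic maps}\label{s6}

At a point where $\nabla\dd$ has rank two, compute $G$ and $P$ in the chart centered at the value of $\dd$. Then $(\pm\dd,G)$ and $(\pm\dd,G,P)$ are points of bundles over $\mathbb{RP}^2$ of total dimensions $5$ and $9$. Both depend submersively on the jet of $\dd$. Indeed, $L\mapsto LL^T$ is a submersion at matrices of rank two, and $P$ is a surjective linear function of $\nabla^2\vv$. If $k$ is tangent to the fiber, then
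\[
\p_kG(\ee)=2\nabla^2v_\ee(k,\nabla v_\ee),\qquad\p_kP(\ee)=2\nabla^3v_\ee(k,\nabla v_\ee,\nabla v_\ee)+\cdots,
\]
where the dots involve derivatives of order at most two. So $\p_k(G,P)$ also depends submersively on the jet. The following conditions at distinct points of rank two therefore define submanifolds of the spaces of multijets of order three.
\begin{enumerate}
\item[(B1)] Two points have the same $(\pm\dd,G,P)$. The codimension is $9$.
\item[(B2)] The derivative of $(G,P)$ along the fiber vanishes. The codimension is $7$.
\item[(B3)] $j$ points have the same $(\pm\dd,G)$. The codimension is $5(j-1)$.
\end{enumerate}
For transversality to (B1), it is enough to be able to vary the jet at one of the two points with the other jet fixed. The jets of rank one and of rank zero have codimensions $2$ and $6$.

We call $\dd\in\cN$ \emph{generic} if the following hold. The set where $\nabla\dd$ has rank at most one meets $\Om$ in a closed submanifold of dimension one, possibly empty. Condition (B1) does not occur with one point in $\Om$ and the other in $\Ob$. Neither (B2) nor (B3) with $j=3$ occurs in $\Om$.

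We use the parametric transversality theorem \cite[Theorem 19.1]{AR}. It states that if a smooth family of maps on a finite-dimensional manifold, parametrized by an open subset of a separable Banach space, is transversal to a submanifold, then so are the individual maps for a residual set of parameters. Our parameter is a small $\theta\in\ell^1$. It enters through $\yy_\theta=\sum\theta_j\yy_j$, where, for a given open set $A\subset\Om$, the $\yy_j\in C_c^\infty(A;\R^3)$ have dense span in the $C^3$ norm and $\|\yy_j\|_{C^j}\le2^{-j}$. Thus $\yy_\theta$ is smooth and vanishes to infinite order outside $A$.

\begin{lemma}\label{generic}
For every Lipschitz $\dd_0$ and every $\eps>0$ there is a generic $\dd$ with $\dd_0\xrightarrow{\eps}\dd$ and $\|\dd-\dd_0\|_\infty\le\eps$.
\end{lemma}

\begin{proof}
Take $A=\Om$, a small $h>0$, and $\dd_\theta=S_h\Pi(S_h\dd_0+\yy_\theta)$. For small $\theta$ we have $\|\dd_\theta-\dd_0\|_\infty\le\eps$, and Proposition \ref{local} steers $S_h\dd_0$ to $\dd_\theta$ in time $h$.

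Let $U(t,s)$ be the propagator of the linearization $\cL$ along the free solution ending at $\dd_\theta$. It preserves tangent fields and normal fields. The $\theta$-derivatives of $\dd_\theta$ are the images under $U(h,0)$ of a family with dense span among $L^2$ tangent fields. By backward uniqueness for the adjoint system \cite{LM}, $U(s,0)$ has dense range in $L^2$. For $s<h$ the operator $U(h,s)$ is bounded from $L^2$ to $C^3(\Ob)$. If $\yy$ is smooth with compact support in $\Om$, then $U(h,s)\yy\to\yy$ in $C^3(\Ob)$ as $s\to h$. Hence the $C^3(\Ob)$ closure of the range of $D_\theta\dd_\theta$ contains all smooth compactly supported tangent fields.

Consequently the jets at finitely many interior points can be varied independently, while the jet at a given boundary point is kept fixed. The transversality theorem applies. Since $3<6$, $6<9$, $3<7$ and $9<10$, the map $\dd_\theta$ is generic for a residual set of $\theta$.
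\end{proof}

\begin{lemma}\label{pinned}
Let $\dd$ be generic, and let $\mathcal R\subset\Om$ be the open set where $\nabla\dd$ has rank two. If $\varphi_s$, $0\le s\le1$, is a smooth isotopy compactly supported in $\mathcal R$ with $\varphi_0=\mathrm{id}$, then $\dd\rs\dd\circ\varphi_1$.
\end{lemma}

\begin{proof}
Choose an open set $A\Subset\mathcal R$ containing the support of the isotopy, and put $\dd_s=\Pi(\dd\circ\varphi_s+s\yy_\theta)$. For small $\theta$ these maps belong to $\cN$ and have rank two on $\overline A$. Outside $A$ they have the same jets as $\dd$. For $s>0$, their jets at points of $A$ can be varied freely through $\theta$.

Counting $s$ as one more variable, we have $7<9$, $4<7$ and $13<15$. So there are arbitrarily small $\theta$ such that, for all $s\in(0,1]$, (B1) does not occur with a point in $A$, and neither (B2) nor (B3) with $j=4$ occurs in $A$. Combining this with the genericity of $\dd$, we see that every point of $\overline A$ is distinguished for every $\dd_s$, $0\le s\le1$. For (D1), note that a label of rank two is taken at most three times in $A$, at most twice in $\Om\setminus A$, and countably often on $\p\Om$.

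Fix $s_0$. Cover $\overline A$ by finitely many of the balls $B_i$ given by Proposition \ref{deform} for $\dd_{s_0}$, and choose $\phi_i\in C_c^\infty(B_i)$ with $\sum\phi_i=1$ on $\overline A$. For $s,s'$ near $s_0$, the maps
\[
\Pi\big(\dd_s+(\phi_1+\dots+\phi_i)(\dd_{s'}-\dd_s)\big)
\]
lie in all the corresponding neighborhoods. Two consecutive ones agree outside one ball. So $\dd_s\rs\dd_{s'}$. By compactness of $[0,1]$ we get $\dd\rs\dd_1$, and we let $\theta\to0$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{approx}}

\begin{proof}[Proof of Theorem \ref{approx}]
\emph{Step 1. Let $\dd$ be Lipschitz, with oscillation at most $\frac14$ on a ball $B\Subset\Om$. If $\psi$ is a diffeomorphism supported in $B$, then $\dd\rs\dd\circ\psi$.}

Let $\tilde\dd$ be the generic map given by Lemma \ref{generic}, with $\eps\le\frac18$, and let $\mathcal R$ be its set of points of rank two. The open set $U=B\cap\mathcal R$ has full measure in $B$. It is connected, since its complement in $B$ is a closed submanifold of codimension two.

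For each $j$ choose finitely many disjoint closed cubes in $U$, of diameter at most $1/j$, covering $B$ up to measure $1/j$. Since $U$ is connected and dense in $B$, an isotopy compactly supported in $U$ moves their centers to distinct points within $1/j$ of the images of the centers under $\psi$. Precede it by an isotopy which contracts each cube to a sufficiently small neighborhood of its center. The resulting diffeomorphisms $\varphi_j$ converge to $\psi$ in measure.

By Lemma \ref{pinned}, $\tilde\dd\rs\tilde\dd\circ\varphi_j$. Also $\|\tilde\dd\circ\varphi_j-\tilde\dd\circ\psi\|_\infty\le\frac12$, since $\varphi_j$ and $\psi$ are supported in $B$. Lemma \ref{basic}(c) gives $\tilde\dd\rs\tilde\dd\circ\psi$. Hence $\dd\xrightarrow{\eps}\tilde\dd\circ\psi$, and we let $\eps\to0$.

\emph{Step 2. If $\psi_s$ is a smooth isotopy compactly supported in $\Om$ with $\psi_0=\mathrm{id}$, then $\dd\rs\dd\circ\psi_1$ for every Lipschitz $\dd$.}

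For $s'$ near $s$ write $\psi_{s'}=\psi_s\circ(\mathrm{id}+\zeta)$, with $\zeta$ small in $C^1$. Fix a partition of unity $(\phi_i)$ on the support of the isotopy, subordinate to small balls. The diffeomorphisms $\mathrm{id}+(\phi_1+\dots+\phi_i)\zeta$ lead from $\mathrm{id}$ to $\mathrm{id}+\zeta$. Each is the previous one composed on the right with a diffeomorphism supported in one ball. The corresponding compositions with $\dd\circ\psi_s$ are uniformly Lipschitz, so Step 1 applies if the balls are small enough. Thus $\dd\circ\psi_s\rs\dd\circ\psi_{s'}$, and Step 2 follows.

\emph{Step 3. If $\dd,\dd'$ are Lipschitz and $\|\dd-\dd'\|_\infty\le\frac12$, then $\dd\rs\dd'$.}

Suppose first that they agree outside a ball $B\Subset\Om$. Since $\Om$ is connected, there is a diffeomorphism $\psi$ as in Step 2 with $\psi^{-1}(B)\subset\omega$. Step 2 and Lemma \ref{basic}(b) give
\[
\dd\rs\dd\circ\psi\rs\dd'\circ\psi\rs\dd' .
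\]
In general, a partition of unity now gives $\dd\rs\Pi(\dd+\phi(\dd'-\dd))$ for every $\phi\in C_c^\infty(\Om;[0,1])$. These maps are within $\frac12$ of $\dd'$. Letting $\phi\to1$ in measure and using Lemma \ref{basic}(c), we obtain $\dd\rs\dd'$.

Two homotopic Lipschitz maps are joined by a finite chain of Lipschitz maps with consecutive distances at most $\frac12$. Hence $\dd_0\rs\dd_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Solutions are continuous on $\overline Q$, so (i) implies (ii).

Assume (ii), and put $\tau=\min(1,T/2)$. By Theorem \ref{approx}, for each small $\eps$ we can steer $\dd_0$, in a time $T'\le\eps$, to within $\eps$ of $\bar\dd(0)$. As $\eps\to0$, the state reached becomes uniformly close to $\bar\dd(T')$. Switch off the field on $[T',T-\tau]$. By Lemma \ref{comp}, the solution exists on this interval and $\|\dd-\bar\dd\|_\infty\to0$ there as $\eps\to0$. By Lemma \ref{grad} and parabolic regularity, $\dd(T-\tau)$ stays bounded in $C^2$. It therefore converges to $\bar\dd(T-\tau)$ in $C^1$. For small $\eps$, Proposition \ref{local} on $[T-\tau,T]$ gives $\dd(T)=\bar\dd(T)$.

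Finally, constants are free solutions, and on a convex domain every map into $\Sp$ is homotopic to every constant.
\end{proof}

\end{document}
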